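\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\restrict}{\mathord{\upharpoonright}}
\newcommand{\los}{\mathfrak{los}}
\newcommand{\dimT}{\mathfrak{dim}_{T}}
\newcommand{\Pset}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\dl}{\mathrel{\dot{<}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Fn}{Fn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\begin{document}
\title[Sharp bounds on order dimension]{Sharp bounds on the order dimension\\
of locally countable partial orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $\kappa^{\aleph_0}=\kappa$, then every locally countable
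partial ordering of size at most $2^{2^\kappa}$ has order dimension at
most~$\kappa$, and that $2^{2^\kappa}$ is optimal. For $\kappa$ below the
continuum, on the other hand, the dimension can consistently exceed~$\kappa$
already at size~$\kappa^{++}$.

We use these results to determine all possible values of the order dimension
of the Turing degrees jointly with the continuum. The only restrictions are
that both cardinals have uncountable cofinality, that the dimension is at most
the continuum, and that it is smaller whenever the continuum is the successor
of a cardinal of uncountable cofinality.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
Higuchi asked for the order dimension of the Turing degrees. It is now known
that ZFC does not decide its value, so his question takes the following form.

\begin{ques}\label{q:main}
Given the size of the continuum, which cardinals can be the order dimension of
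the Turing degrees?
\end{ques}

\noindent
We answer Question~\ref{q:main} completely. The answer comes from studying how
large a locally countable partial order must be before its dimension can
exceed a given cardinal. Let us first fix the terminology.

\begin{defn}[Dushnik, Miller~\cite{DM}]
The \emph{dimension} of a partial order $(P,\prec)$ is the least number of
linear extensions of~$\prec$ whose intersection is~$\prec$. We write $\dimT$
for the dimension of the Turing degrees.
\end{defn}

\begin{defn}
A partial order is \emph{locally countable} if each of its elements has only
countably many predecessors. (Finite sets count as countable.)
\end{defn}

\noindent
Higuchi, Lempp, Raghavan and Stephan proved the following bound.

\begin{thm}[{\cite[Theorem 3.8]{HLRS}}]\label{thm:HLRS}
If $\cf(\kappa)>\omega$, then no locally countable partial order of
size~$\kappa^+$ has dimension greater than~$\kappa$.
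\end{thm}

\noindent
Kumar and Raghavan~\cite{KR} then characterized $\dimT$ by means of families
of linear orders which separate countable sets from points, and showed that it
is the largest dimension of a locally countable partial order of size
continuum. They proved the consistency of $\aleph_1<\dimT<2^{\aleph_0}$, and
that of $\dimT=2^{\aleph_0}$ with the continuum equal to $\aleph_{\omega_1}$,
equal to $\aleph_{\omega+1}$, or weakly inaccessible, as conjectured
in~\cite{HLRS}. A Borel version of the theory is developed in~\cite{RX}.

Our first result raises the $\kappa^+$ of Theorem~\ref{thm:HLRS} to the exact
threshold whenever $\kappa^{\aleph_0}=\kappa$. Under GCH, this hypothesis is
equivalent to $\cf(\kappa)>\omega$.

\begin{thm}\label{thm:A}
Let $\kappa$ be an infinite cardinal with $\kappa^{\aleph_0}=\kappa$. Then all
locally countable partial orders of size~$\lambda$ have dimension at
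most~$\kappa$ if and only if $\lambda\le 2^{2^\kappa}$.
\end{thm}

\noindent
One would like to assume only $\cf(\kappa)>\omega$ here, or at least to
replace $\kappa^+$ by $\kappa^{++}$ in Theorem~\ref{thm:HLRS}. We show in
Theorem~\ref{thm:sharp} that there is no $\kappa$ for which this can be done
in ZFC. Together, the two results lead to our main theorem.

\begin{thm}\label{thm:main}
Consider the following conditions on infinite cardinals $\theta$
and~$\lambda$:
\begin{enumerate}
\item $\theta\le\lambda$;
\item $\cf(\theta)>\omega$ and $\cf(\lambda)>\omega$;
\item if $\lambda$ is the successor of a cardinal of uncountable cofinality,
  then $\theta<\lambda$.
\end{enumerate}
In ZFC, they hold for $\theta=\dimT$ and $\lambda=2^{\aleph_0}$. Conversely,
if GCH holds and $\theta=\aleph_\alpha$ and $\lambda=\aleph_\beta$ satisfy
\textup{(1)--(3)}, then there is a forcing extension in which
$\dimT=\aleph_\alpha$ and $2^{\aleph_0}=\aleph_\beta$.
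\end{thm}

\noindent
The new part is the converse, which uses no large cardinals. For instance,
$\dimT$ can be $\aleph_{\omega_1}$ with the continuum arbitrarily large, and
it can be $\aleph_2$ with the continuum equal to~$\aleph_3$. Pairs like the
last one are the hardest, since no ccc extension of a model of GCH realizes
them.

Section~\ref{sec:sets} proves a general form of Theorem~\ref{thm:A}, and
Section~\ref{sec:forcing} contains the forcing arguments. In
Section~\ref{sec:degrees} we prove Theorem~\ref{thm:main} and also compute the
dimension of the Medvedev degrees, answering \cite[Question 4.6(2)]{HLRS}.
Section~\ref{sec:directed} answers \cite[Question 5.1]{HLRS}, on countably
directed orders. Numbered references to~\cite{HLRS} are to the arXiv version.

\section{\texorpdfstring{The dimension of $[\lambda]^{<\mu}$}%
{The dimension of the small subsets of a cardinal}}\label{sec:sets}

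\noindent
Throughout, $\kappa$, $\lambda$ and $\mu$ are infinite cardinals, and
$[\lambda]^{<\mu}$ is ordered by inclusion. Suppose that a partial order has
size at most~$\lambda$ and that each of its elements has fewer than $\mu$
predecessors. Then $x\mapsto\{y:y\preceq x\}$ embeds it into a copy of
$[\lambda]^{<\mu}$. So upper bounds for $[\lambda]^{<\mu}$ apply to all such
orders.

\begin{thm}\label{thm:sets}
If $\kappa^{<\mu}=\kappa$, then $[\lambda]^{<\mu}$ has dimension at
most~$\kappa$ if and only if $\lambda\le2^{2^\kappa}$.
\end{thm}

\noindent
The case $\mu=\omega$ is due to Kierstead and Milner~\cite{KM}; see also
\cite[Theorem 2.2]{HLRS}. We will translate the problem into one about linear
orders on~$\lambda$, and then prove each direction as a lemma. For
$\mu=\aleph_1$, the translation is that of Kumar and Raghavan~\cite{KR}.

\begin{defn}
If $<$ is a linear order, $A<x$ means that $y<x$ for all $y\in A$. A family of
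linear orders on a set~$X$ is \emph{$\mu$-separating} if for all
$A\in[X]^{<\mu}$ and $x\in X\setminus A$, it contains an order~$<$ with $A<x$.
We say \emph{separating} for $\aleph_1$-separating, and $\los(\lambda)$ is the
least size of a separating family on~$\lambda$.
\end{defn}

\noindent
By putting each point on top of one order, we get $\los(\lambda)\le\lambda$.
By restricting orders to subsets, we see that $\los$ is nondecreasing.

\begin{lem}\label{lem:translate}
The dimension of $[\lambda]^{<\mu}$ is the least size of a $\mu$-separating
family on~$\lambda$. In particular, every locally countable partial order of
size~$\lambda$ has dimension at most $\los(\lambda)$. If
$\lambda^{\aleph_0}=\lambda$, this bound is attained.
\end{lem}

\begin{proof}
Take linear extensions of $[\lambda]^{<\mu}$ which intersect to inclusion. If
$x\notin A$, one of them puts $A$ below $\{x\}$, and hence puts $\{y\}$ below
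$\{x\}$ for all $y\in A$. So their restrictions to the singletons form a
$\mu$-separating family.

Conversely, let $\LL$ be $\mu$-separating on~$\lambda$. For $L\in\LL$ and
$u\in[\lambda]^{<\mu}$, let $C_L(u)$ be the least initial segment of~$L$
containing~$u$. Order the sets~$u$ by comparing the segments $C_L(u)$ under
inclusion, and break ties by a fixed linear extension of $[\lambda]^{<\mu}$.
This gives a linear extension of $[\lambda]^{<\mu}$ for each~$L$. If
$v\not\subseteq u$, choose $x\in v\setminus u$ and an $L\in\LL$ which puts $x$
above~$u$. Then $C_L(u)\subsetneq C_L(v)$, so $u$ precedes~$v$ in the
corresponding extension. Hence these extensions intersect to inclusion.

For the last statement, take the disjoint union of $\lambda$ and
$[\lambda]^{<\aleph_1}$, with the relations $x\prec A$ for $x\in A$ and no
others. This order is locally countable and has size $\lambda^{\aleph_0}$. By
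the argument of the first paragraph, its dimension is at least
$\los(\lambda)$.
\end{proof}

\noindent
The next lemma is derived from the Erd\H{o}s--Rado theorem in~\cite{HLRS}. We
give a counting proof, which will be refined in Section~\ref{sec:forcing}.
Call a family of sets \emph{linked} if any two of its members, equal or not,
intersect. Given linear orders $\langle <_i:i<\kappa\rangle$ on~$X$, put
\[
S(y,x)=\{i<\kappa: y<_i x\}\quad\text{and}\quad
F_x=\{S(y,x):y\in X\setminus\{x\}\}.
\]
Since $S(y,x)\cap S(x,y)=\emptyset$,
\begin{equation}\label{eq:linked}
\text{if $x\ne y$, then no linked family includes both $F_x$ and $F_y$.}
\tag{$*$}
\end{equation}

\begin{lem}\label{lem:lower}
If $\langle <_i:i<\kappa\rangle$ is $\mu$-separating on~$X$, then
$|X|\le2^{2^\kappa}$.
\end{lem}

\begin{proof}
Separating $x$ from sets of size at most two shows that $F_x$ is linked.
By~\eqref{eq:linked}, $x\mapsto F_x$ is an injection from $X$ into
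$\Pset(\Pset(\kappa))$.
\end{proof}

\noindent
For the other direction we use lexicographic orders with some coordinates
reversed, as is done for finite sets in \cite{Spencer,KM,HLRS}. The reversals
are chosen by the classical construction of Hausdorff and of Engelking and
Kar{\l}owicz~\cite{EK}.

\begin{lem}\label{lem:upper}
If $\kappa^{<\mu}=\kappa$, then a set of size $2^{2^\kappa}$ carries a
$\mu$-separating family of size at most~$\kappa$.
\end{lem}

\begin{proof}
Well-order $\Pset(\kappa)$, and let $X$ be the set of functions from
$\Pset(\kappa)$ to~$2$. For distinct $x,y\in X$, let $\Delta(x,y)$ be the first
argument at which they differ. Each $g\in X$ determines a relation on distinct
elements of~$X$ by
\[
y<_g x\iff x(\Delta(x,y))=g(\Delta(x,y)).
\]
This is a lexicographic product of two-element chains, so it is a linear
order.

For $s\in[\kappa]^{<\mu}$ and $H\subseteq[\kappa]^{<\mu}$ with $|H|<\mu$,
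define $g_{s,H}\in X$ by letting $g_{s,H}(B)=1$ if and only if $B\cap s\in H$.
There are $\kappa$ pairs $(s,H)$. We check that the orders $<_{g_{s,H}}$ form
a $\mu$-separating family.

Let $A\in[X]^{<\mu}$ and $x\in X\setminus A$, and put
$D=\{\Delta(x,y):y\in A\}$. As $|D|<\mu$, there is $s\in[\kappa]^{<\mu}$ such
that $B\mapsto B\cap s$ is injective on~$D$. Let
$H=\{B\cap s:B\in D,\ x(B)=1\}$. Then $g_{s,H}$ agrees with $x$ on~$D$, and so
$A<_{g_{s,H}}x$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sets} and~\ref{thm:A}]
The three lemmas give Theorem~\ref{thm:sets}. Its case $\mu=\aleph_1$ gives
the ``if'' direction of Theorem~\ref{thm:A}. If $\lambda>2^{2^\kappa}$, its
case $\mu=\omega$ shows that $[\lambda]^{<\omega}$, which is locally countable
and of size~$\lambda$, has dimension greater than~$\kappa$.
\end{proof}

\noindent
We also need an elementary property of $\los$, for which we claim no novelty
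(compare~\cite{KR}).

\begin{lem}\label{lem:cof}
If $\cf(\lambda)>\omega$, then $\los(\lambda)$ has uncountable cofinality.
\end{lem}

\begin{proof}
Let $\LL$ be a separating family on~$\lambda$ of size $\los(\lambda)$. If
$\LL$ were countable, some $x$ would be the maximum of no order in~$\LL$.
Choosing a point above~$x$ in each order would then give a countable set from
which $x$ is not separated. So $\LL$ is uncountable.

Suppose that $\LL=\bigcup_{n<\omega}\LL_n$ with $|\LL_n|<|\LL|$ for all~$n$.
For each $x<\lambda$, there is an~$n$ such that $\LL_n$ separates $x$ from
every countable subset of $\lambda\setminus\{x\}$. Otherwise we could choose a
counterexample $A_n$ for each~$n$, and $\LL$ would not separate $x$ from
$\bigcup_nA_n$. Since $\cf(\lambda)>\omega$, a single~$n$ works for $\lambda$
many points. Restricting $\LL_n$ to these points gives
$\los(\lambda)\le|\LL_n|$, a contradiction.
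\end{proof}

\noindent
Write $\log_2\lambda$ for the least $\rho$ with $2^\rho\ge\lambda$.

\begin{cor}\label{cor:GCH}
For every uncountable $\lambda$,
\[
\log_2\log_2\lambda\le\los(\lambda)\le(\log_2\log_2\lambda)^{\aleph_0}.
\]
Under GCH, the largest dimension of a locally countable partial order of
size~$\lambda$ is $\lambda$ if $\cf(\lambda)=\omega$, and otherwise it is the
least~$\kappa$ of uncountable cofinality with $\lambda\le\kappa^{++}$.
\end{cor}

\begin{proof}
The inequalities follow from Lemmas~\ref{lem:lower} and~\ref{lem:upper}.
Assume GCH. If $\cf(\lambda)=\omega$, then $\lambda$ is a strong limit, so
$[\lambda]^{<\omega}$ has dimension~$\lambda$. Otherwise
$\lambda^{\aleph_0}=\lambda$, so the largest dimension is $\los(\lambda)$. This
is at least the stated~$\kappa$ by Lemmas~\ref{lem:lower} and~\ref{lem:cof},
and at most~$\kappa$ by Lemma~\ref{lem:upper}.
\end{proof}

\section{The dimension of locally countable orderings in forcing extensions}
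\label{sec:forcing}

\noindent
Theorem~\ref{thm:A} says nothing about cardinals $\kappa<2^{\aleph_0}$, and
these are the ones that matter for the Turing degrees. For them,
Theorem~\ref{thm:HLRS} can be optimal.

\begin{thm}\label{thm:sharp}
Assume GCH, and let $\kappa$ be an infinite cardinal. There is a forcing
extension, preserving cardinals and cofinalities up to and
including~$\kappa^+$, which satisfies $2^{\aleph_0}=\kappa^{++}$ and
$\los(\kappa^{++})=\kappa^+$. In particular, it contains a locally countable
partial order of size $\kappa^{++}$ and dimension~$\kappa^+$.
\end{thm}

\noindent
We need three lemmas. The first says that when $\kappa<2^{\aleph_0}$, the
ground model's value of $2^{2^\kappa}$ still serves as the bound in
Lemma~\ref{lem:lower} after closed forcing, even if it has been collapsed. The
tree of conditions in the proof is modeled on Silver's
argument~\cite{Silver} that countably closed forcing adds no cofinal branch to
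an $\omega_1$-tree.

\begin{lem}\label{lem:closed}
Suppose that $\kappa<2^{\aleph_0}$, and let $\delta=2^{2^\kappa}$, computed
in~$V$. Let $\QQ$ be a countably closed forcing which adds no subsets
of~$\kappa$, and let $G$ be $\QQ$-generic over~$V$. In $V[G]$, if
$\langle<_i:i<\kappa\rangle$ is a separating family on a set~$X$, then
$|X|\le|\delta|$.
\end{lem}

\begin{proof}
In $V[G]$, define $F_x$ for $x\in X$ as in Section~\ref{sec:sets}. Because the
family is separating, any countably many members of~$F_x$ have a common point.

\begin{Claim}\label{claim:cover}
Suppose that $F\in V[G]$, that $F\subseteq\Pset(\kappa)$, and that any
countably many members of~$F$ have a common point. Then $F$ is included in a
linked family $H\subseteq\Pset(\kappa)$ which belongs to~$V$.
\end{Claim}

\begin{proof}
Let $\dot F$ be a name for~$F$, and let $q^*\in G$ force the hypothesis.
Working in~$V$, define for $q\le q^*$
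\[
H_q=\{B\subseteq\kappa:\exists r\le q\ (r\Vdash\check B\in\dot F)\}.
\]
We show that the conditions $q$ for which $H_q$ is linked are dense
below~$q^*$. If not, fix $q_\emptyset\le q^*$ such that $H_q$ is linked for no
$q\le q_\emptyset$. By recursion on $s\in2^{<\omega}$, use the fact that
$H_{q_s}$ is not linked to choose disjoint sets
$B_{s^\frown0},B_{s^\frown1}\subseteq\kappa$ and conditions
$q_{s^\frown0},q_{s^\frown1}\le q_s$ such that
\[
q_{s^\frown j}\Vdash\check B_{s^\frown j}\in\dot F\qquad(j<2).
\]
For $z\in2^\omega$, let $B_z=\bigcup_{\xi<\kappa}\{\xi:\forall n\ge1\
(\xi\in B_{z\restrict n})\}$, that is, the intersection of the sets chosen
along~$z$. A lower bound of $\langle q_{z\restrict n}:n<\omega\rangle$ forces
all of these sets into~$\dot F$, and so forces $\check B_z\neq\emptyset$. Thus
$B_z\ne\emptyset$. But the sets $B_z$ are pairwise disjoint subsets
of~$\kappa$, which contradicts $\kappa<2^{\aleph_0}$.

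So there is $q\in G$ below~$q^*$ with $H_q$ linked. Every $B\in F$ lies
in~$V$, and is forced into $\dot F$ by some member of~$G$ below~$q$. Therefore
$F\subseteq H_q$.
\end{proof}

\noindent
In $V[G]$, choose for each $x\in X$ a linked family in
$\Pset(\Pset(\kappa))^V$ which includes~$F_x$. By~\eqref{eq:linked}, different
points receive different families. Hence $|X|\le|\delta|$.
\end{proof}

\noindent
The other two lemmas allow us to enlarge the continuum afterwards. One of them
is a standard covering argument.

\begin{lem}\label{lem:ccc}
A separating family remains separating in every ccc forcing extension.
\end{lem}

\begin{proof}
A countable subset of $X\setminus\{x\}$ in the extension is included in a
countable subset of $X\setminus\{x\}$ from the ground model.
\end{proof}

\noindent
Let $\Fn(I,2)$ be the Cohen forcing of finite partial functions from $I$
to~$2$. For every sentence $\varphi$ of its forcing language, there is a
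countable $K\subseteq I$ such that $p\Vdash\varphi$ implies
$p\restrict K\Vdash\varphi$. Indeed, the union of the domains in a maximal
antichain of conditions deciding~$\varphi$ is such a set. Consequently, given
names $\langle\dl_i:i<\kappa\rangle$ for linear orders on~$\lambda$, we can fix
for all distinct $x,y<\lambda$ a set $K(x,y)=K(y,x)\subseteq I$ of size at
most~$\kappa$ such that, for all $p$ and all $i<\kappa$,
\begin{equation}\label{eq:support}
p\Vdash y\dl_i x\quad\Longrightarrow\quad
p\restrict K(x,y)\Vdash y\dl_i x.
\tag{$**$}
\end{equation}

\begin{lem}\label{lem:cohen}
Suppose that $\lambda=\nu^+$, where $\nu^\kappa=\nu$, and that
$\los(\lambda)>\kappa$. Then for every set~$I$, $\Fn(I,2)$ forces
$\los(\lambda)>\kappa$.
\end{lem}

\begin{proof}
Suppose that some $p_0$ forces $\langle\dl_i:i<\kappa\rangle$ to be a
separating family on~$\lambda$. The forcing below $p_0$ is isomorphic to
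$\Fn(I\setminus\dom(p_0),2)$, so we may assume that $p_0$ is empty. Fix sets
$K(x,y)$ as in~\eqref{eq:support}. We work in the ground model, where we will
build a separating family of at most $\kappa$ orders on a set of
size~$\lambda$.

\begin{Claim}\label{claim:local}
For each $x<\lambda$, there is $J_x\subseteq I$ of size at most~$\kappa$ with
the following property: for every countable
$A\subseteq\lambda\setminus\{x\}$, there are $i<\kappa$ and $p\in\Fn(J_x,2)$
with $p\Vdash A\dl_i x$.
\end{Claim}

\begin{proof}
Suppose that this fails for~$x$. Let $J^0=\emptyset$. Given $J^n$ of size at
most~$\kappa$, choose a countable $A_n\subseteq\lambda\setminus\{x\}$
witnessing that $J^n$ does not have the property, and let
\[
J^{n+1}=J^n\cup\bigcup_{y\in A_n}K(x,y).
\]
The set $A=\bigcup_nA_n$ is countable and omits~$x$, so there are
$p\in\Fn(I,2)$ and $i<\kappa$ with $p\Vdash A\dl_i x$. Since $p$ is finite,
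there is an~$n$ such that $\dom(p)$ misses $J^{n+1}\setminus J^n$. For each
$y\in A_n$ we then have $p\restrict K(x,y)\subseteq p\restrict J^n$.
By~\eqref{eq:support}, $p\restrict J^n\Vdash A_n\dl_i x$, contrary to the
choice of~$A_n$.
\end{proof}

\begin{Claim}\label{claim:total}
There are $X\subseteq\lambda$ of size~$\lambda$ and a set $D$ of at most
$\kappa$ functions from $I$ to~$2$ such that, for all $x\in X$, every
$p\in\Fn(J_x,2)$ extends to a member of~$D$.
\end{Claim}

\begin{proof}
The cardinal $\lambda$ is regular, and $\rho^\kappa<\lambda$ for all
$\rho<\lambda$. So the $\Delta$-system lemma \cite[Theorem II.1.6]{Kunen}
gives $X\subseteq\lambda$ of size~$\lambda$ and a set~$R$ such that
$J_x\cap J_y=R$ for all distinct $x,y\in X$. Split $\kappa$ into two pieces of
size~$\kappa$. Map $R$ injectively into the first piece, and map each of the
disjoint sets $J_x\setminus R$ injectively into the second. Extending this map
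arbitrarily, we obtain $e:I\to\kappa$ which is injective on $J_x$ for every
$x\in X$. Let $D$ consist of the characteristic functions of the sets
$e^{-1}[t]$, for finite $t\subseteq\kappa$. If $x\in X$ and $p\in\Fn(J_x,2)$,
then $t=\{e(\xi):p(\xi)=1\}$ yields a function extending~$p$.
\end{proof}

\noindent
For $i<\kappa$ and $h\in D$, define a relation on~$X$ by
\[
y\prec_{i,h}x\iff\text{some finite $p\subseteq h$ forces $y\dl_i x$.}
\]
It is irreflexive, and it is transitive because the union of two finite
subsets of~$h$ is again one. Extend it to a linear order $<_{i,h}$. Given
$x\in X$ and a countable $A\subseteq X\setminus\{x\}$, take $i$ and $p$ from
Claim~\ref{claim:local}, and then $h\supseteq p$ from
Claim~\ref{claim:total}. We get $A<_{i,h}x$. So the orders $<_{i,h}$ witness
$\los(\lambda)\le\kappa$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
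We force three times. First add $\kappa^+$ Cohen reals. The resulting model
$V_1$ satisfies $2^{\aleph_0}=2^\kappa=\kappa^+$. Let
$\delta=(2^{2^\kappa})^{V_1}$, which is $(\kappa^{++})^V$.

Next, force over $V_1$ with the partial functions from $\kappa^+$ to~$\delta$
of size at most~$\kappa$, and call the extension~$V_2$. Descending sequences
of length at most~$\kappa$ in this forcing have lower bounds. So it adds no
$\kappa$-sequences of ordinals, and it preserves cardinals and cofinalities up
to and including~$\kappa^+$. In~$V_2$ we have
\[
2^{\aleph_0}=2^\kappa=|\delta|=\kappa^+.
\]
Let $\lambda=(\kappa^{++})^{V_2}$. Lemma~\ref{lem:closed}, applied over~$V_1$,
shows that $\los(\lambda)>\kappa$ in~$V_2$. Moreover, $V_2$ satisfies
$(\kappa^+)^{\aleph_0}=(\kappa^+)^\kappa=\kappa^+$. Hence it satisfies
$\los(\lambda)\le\kappa^+$ by Lemma~\ref{lem:upper}, and
$\lambda^{\aleph_0}=\lambda$ by Hausdorff's formula.

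Finally, add $\lambda$ Cohen reals to~$V_2$. This preserves cofinalities and
makes $2^{\aleph_0}=\lambda$. We still have $\los(\lambda)\le\kappa^+$ by
Lemma~\ref{lem:ccc}, and $\los(\lambda)>\kappa$ by Lemma~\ref{lem:cohen} with
$\nu=\kappa^+$. The last sentence of the theorem follows from
Lemma~\ref{lem:translate}.
\end{proof}

\noindent
When $\cf(\kappa)>\omega$, ccc forcing alone could not have proved
Theorem~\ref{thm:sharp}. In that case GCH implies
$\los(\kappa^{++})\le\kappa$, and Lemma~\ref{lem:ccc} preserves this
inequality.

\section{The dimension of the Turing and the Medvedev degrees}
\label{sec:degrees}

\noindent
Our results apply to the Turing degrees through the following theorem. We
include its short proof for completeness.

\begin{thm}[Kumar, Raghavan~\cite{KR}]\label{thm:KR}
$\dimT=\los(2^{\aleph_0})$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:translate} gives $\dimT\le\los(2^{\aleph_0})$. By
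Sacks~\cite{Sacks}, there is a set $X$ of $2^{\aleph_0}$ degrees none of which
is below a join of finitely many others. Let $A\subseteq X$ be countable, and
let $x\in X\setminus A$. By Spector's exact pair theorem~\cite{Spector}, the
countable ideal generated by~$A$ is the set of common lower bounds of two
degrees. As $x$ is not in this ideal, one of the two degrees is an upper bound
$b$ of~$A$ with $x\not\le_Tb$. Any family of linear extensions which intersect
to~$<_T$ has a member putting $b$, and hence~$A$, below~$x$. So the
restriction of such a family to~$X$ is separating.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\theta=\dimT$ and $\lambda=2^{\aleph_0}$, condition~(1) is clear.
Condition~(2) follows from K\"onig's theorem, Lemma~\ref{lem:cof} and
Theorem~\ref{thm:KR}, and condition~(3) follows from Theorem~\ref{thm:HLRS}.

Now assume GCH, and let $\theta=\aleph_\alpha$ and $\lambda=\aleph_\beta$
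satisfy (1)--(3). Let $C$ be the set of cardinals $\kappa<\theta$ of
uncountable cofinality. We distinguish two cases.

Case~1: $\lambda\le\kappa^{++}$ for some $\kappa\in C$. Then $\lambda$ is
$\kappa^+$ or $\kappa^{++}$, and either way (3) gives $\theta<\lambda$. Hence
$\theta=\kappa^+$ and $\beta=\alpha+1$. In the extension given by
Theorem~\ref{thm:sharp}, $\kappa^+$ is still $\aleph_\alpha$ and the continuum
is $\aleph_{\alpha+1}$. By Theorem~\ref{thm:KR}, $\dimT=\aleph_\alpha$ there.

Case~2: $\kappa^{++}<\lambda$ for all $\kappa\in C$. Let $W$ be the extension
by the partial functions from $\lambda\times\theta^+$ to~$2$ of size at
most~$\theta$. By GCH, this forcing preserves cofinalities. It adds no
$\theta$-sequences of ordinals, and it forces $2^{\theta^+}\ge\lambda$. Thus
$W$ satisfies
\[
\theta^{\aleph_0}=\theta,\qquad\lambda^{\aleph_0}=\lambda,\qquad
\lambda\le2^{2^\theta},\qquad
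2^\rho=\rho^+\text{ for all infinite }\rho\le\theta.
\]
By Lemma~\ref{lem:upper}, $\los(\lambda)\le\theta$ in~$W$. For $\kappa\in C$,
put $\nu_\kappa=\kappa^{++}$, so that $\nu_\kappa^+\le\lambda$. Since
$\kappa^+\le\theta$, we have $\nu_\kappa=2^{2^\kappa}$ in~$W$. So $W$ satisfies
$(\nu_\kappa)^\kappa=\nu_\kappa$ and, by Lemma~\ref{lem:lower},
$\los(\nu_\kappa^+)>\kappa$.

Add $\lambda$ Cohen reals to~$W$. Cofinalities are again preserved, and
$2^{\aleph_0}=\lambda$ in the extension. There, Lemma~\ref{lem:ccc} gives
$\los(\lambda)\le\theta$, while Lemma~\ref{lem:cohen} gives
\[
\los(\lambda)\ge\los(\nu_\kappa^+)>\kappa\quad\text{for all }\kappa\in C.
\]
Thus $\los(\lambda)\notin C$. As $\los(\lambda)$ has uncountable cofinality by
Lemma~\ref{lem:cof}, it must equal~$\theta$. By Theorem~\ref{thm:KR},
$\dimT=\theta$.
\end{proof}

\noindent
The dimension of $[\lambda]^{<\omega}$ can be read off from the continuum
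function. Our models show that this fails for countable sets.

\begin{cor}
If ZFC is consistent, then each of $\dimT=\aleph_1$ and $\dimT=\aleph_2$ is
consistent with the statement that $2^\rho=\max\{\aleph_3,\rho^+\}$ for all
infinite~$\rho$.
\end{cor}

\begin{proof}
Adding $\aleph_3$ Cohen reals produces this continuum function over any model
in which $2^\rho=\rho^+$ for all $\rho\ge\aleph_1$. Over a model of GCH, it
gives $\dimT=\aleph_1$, by Lemmas~\ref{lem:upper}, \ref{lem:cof}
and~\ref{lem:ccc}. Over the model $V_2$ from the proof of
Theorem~\ref{thm:sharp} with $\kappa=\aleph_1$, it gives $\dimT=\aleph_2$. To
see that $V_2$ has the required arithmetic, note that $V_1$ does, and that the
collapse has size~$\delta$ in~$V_1$.
\end{proof}

\noindent
Next we consider the Medvedev degrees. For
$\mathcal A,\mathcal B\subseteq\omega^\omega$, write
$\mathcal A\le_M\mathcal B$ if some Turing functional maps every member
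of~$\mathcal B$ to a member of~$\mathcal A$. In~\cite{HLRS} the dimension of
the resulting degrees is placed between $2^{\aleph_0}$ and
$2^{2^{\aleph_0}}$, and it is asked whether ZFC determines it. It does.

\begin{prop}
The Medvedev degrees have dimension $2^{\aleph_0}$.
\end{prop}

\begin{proof}
Only the upper bound remains to be shown. For each of the $2^{\aleph_0}$
countable sets $\mathcal C\subseteq\omega^\omega$, choose a linear extension
of the Medvedev degrees in which the degrees $\le_M\mathcal C$ precede all the
others. Suppose that $\mathcal A\not\le_M\mathcal B$. For each Turing
functional $\Phi_e$, pick $b_e\in\mathcal B$ which $\Phi_e$ does not map to a
member of~$\mathcal A$, and let $\mathcal C=\{b_e:e<\omega\}$. Then
$\mathcal A\not\le_M\mathcal C$, while $\mathcal B\le_M\mathcal C$ via the
identity. So the extension chosen for~$\mathcal C$ puts the degree
of~$\mathcal B$ below that of~$\mathcal A$.
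\end{proof}

\section{Countably directed orderings}\label{sec:directed}

\noindent
Call a partial order \emph{countably directed} if each of its countable
subsets has an upper bound. Question~5.1 of~\cite{HLRS} asks whether ZFC
provides a locally countable, countably directed partial order of size
$2^{\aleph_0}$ and dimension~$\aleph_1$. The answer is negative: apply the
following theorem over a model of GCH, with $\kappa=\aleph_1$ and
$\lambda=\aleph_5$.

\begin{thm}
Let $\rho=2^\kappa$ and $\lambda=(2^{2^\rho})^+$, and let $|I|\ge\lambda$.
Then $\Fn(I,2)$ forces that every locally countable, countably directed
partial order of size at least~$\lambda$ has dimension greater than~$\kappa$.
\end{thm}

\begin{proof}
Suppose that such an order is the intersection of linear extensions $<_i$, for
$i<\kappa$. A countable set~$A$ has an upper bound~$b$. All but countably many
$x$ satisfy $x\not\preceq b$, and for each such~$x$ there is an~$i$ with
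$A<_ix$. Restrict the orders to a set of size~$\lambda$. Arguing as at the
start of the proof of Lemma~\ref{lem:cohen}, we see that it suffices to refute
the following: there are names $\langle\dl_i:i<\kappa\rangle$ for linear
orders on~$\lambda$ such that the empty condition forces
\begin{quote}
for each countable $A\subseteq\lambda$, all but countably many $x<\lambda$
satisfy $A\dl_ix$ for some $i<\kappa$.
\end{quote}

For $\alpha<\beta<\lambda$, take $K(\alpha,\beta)$ as in~\eqref{eq:support},
enlarged to have size exactly~$\kappa$, and fix a bijection
$e_{\alpha\beta}:\kappa\to K(\alpha,\beta)$. Color each triple
$\alpha<\beta<\gamma$ by the three sets
\begin{align*}
E_0&=\{(a,b)\in\kappa\times\kappa:e_{\alpha\gamma}(a)=e_{\beta\gamma}(b)\},\\
E_1&=\{(a,b)\in\kappa\times\kappa:e_{\alpha\beta}(a)=e_{\alpha\gamma}(b)\},\\
T&=\{(i,s)\in\kappa\times\Fn(\kappa,2):
   s\circ e_{\alpha\beta}^{-1}\Vdash\alpha\dl_i\beta\}.
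\end{align*}
There are at most $\rho$ colors. The Erd\H{o}s--Rado theorem
$(2^{2^\rho})^+\to(\rho^+)^3_\rho$ (see~\cite{EHMR}) gives a homogeneous set
$H$ of order type $\omega_1+\omega$. From now on, $(E_0,E_1,T)$ denotes its
color.

If $(a,b)\in E_0$, then for $\alpha<\alpha'<\alpha''<\gamma$ in~$H$,
\[
e_{\alpha'\gamma}(b)=e_{\alpha\gamma}(a)=e_{\alpha''\gamma}(b)
=e_{\alpha'\gamma}(a),
\]
so $a=b$. The same argument, varying the second index, applies to~$E_1$. Thus
$E_j=\{(a,a):a\in R_j\}$ for some $R_j\subseteq\kappa$, for each $j<2$. It
follows that for fixed $x\in H$, the sets $e_{\alpha x}[\kappa\setminus R_0]$
with $\alpha\in H$ below~$x$ are pairwise disjoint. Likewise, the sets
$e_{x\gamma}[\kappa\setminus R_1]$ with $\gamma\in H$ above~$x$ are pairwise
disjoint.

Let $A$ consist of the first $\omega$ and the last $\omega$ elements of~$H$.
Since $H\setminus A$ remains uncountable in the extension, there are
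$x\in H\setminus A$, $i<\kappa$ and a condition~$p$ with $p\Vdash A\dl_ix$. As
$p$ is finite, we can choose $\alpha,\gamma\in A$ with $\alpha<x<\gamma$ such
that $\dom(p)$ misses both $e_{\alpha x}[\kappa\setminus R_0]$ and
$e_{x\gamma}[\kappa\setminus R_1]$. Put $s=p\circ e_{\alpha x}$ and
$t=p\circ e_{x\gamma}$, so that $\dom(s)\subseteq R_0$ and
$\dom(t)\subseteq R_1$. For $a\in R_0\cap R_1$ we have
$e_{\alpha x}(a)=e_{\alpha\gamma}(a)=e_{x\gamma}(a)$. Hence $s$ and $t$ are
compatible.

By~\eqref{eq:support}, the condition
$s\circ e_{\alpha x}^{-1}=p\restrict K(\alpha,x)$ forces $\alpha\dl_ix$, so
$(i,s)\in T$. Applying homogeneity to a triple in~$H$ which begins with
$x<\gamma$, we see that $s\circ e_{x\gamma}^{-1}$ forces $x\dl_i\gamma$. But
$t\circ e_{x\gamma}^{-1}=p\restrict K(x,\gamma)$ forces $\gamma\dl_ix$, again
by~\eqref{eq:support}. These two conditions are compatible, which is a
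contradiction.
\end{proof}

\end{document}
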